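\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\W}{\mathbf{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kw}{K^{\mathrm{wcs}}}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\To}{\longrightarrow}
\newcommand{\we}{\stackrel{\sim}{\rightarrow}}
\newcommand{\ew}{\stackrel{\sim}{\leftarrow}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Fun}{\operatorname{Fun}^{\otimes}}

\begin{document}

\title{On $K_n$ of a Waldhausen category}
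\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19B99, 19D10, 18F25}
\keywords{$K$-theory, Waldhausen category, determinant functor, Picard groupoid,
binary complex}

\begin{abstract}
We show that the relations of Muro and Tonks between pairs of weak cofiber sequences
present $K_1$ of every Waldhausen category, as they conjectured. The iterated
presentation gives all higher $K$-groups of a saturated Waldhausen category with
factorizations. Without factorizations it can fail in every degree $n\geq2$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The groups $K_n\W=\pi_{n+1}|wS.\W|$ of a category $\W$ with cofibrations and weak
equivalences \cite{Wal} are defined as homotopy groups, and only $K_0\W$ comes with an
evident presentation.

For an exact category, Nenashev \cite{Nen} obtained a presentation of $K_1$ from the
Gillet--Grayson model \cite{GG}. Its generators are pairs of short exact sequences with
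the same three terms, and its relations come from $3\times3$ diagrams. Grayson \cite{Gra}
presented all the higher groups by means of binary acyclic multicomplexes of arbitrary
size. Length two is enough, by work of Kasprowski, K\"ock and Winges \cite{KW20,KKW}, and
K\"ock \cite{Koc} has recently given the corresponding relations in all degrees.
Kasprowski and Winges \cite{KW19} carried Grayson's construction over to stable
$\infty$-categories, where they showed that complexes of length five generate $K_1$.

Less is known for Waldhausen categories. Muro and Tonks \cite{MT08} proved that each
element of $K_1\W$ is the class of a \emph{pair of weak cofiber sequences}
$$\xymatrix@R=5pt@C=14pt{&&C_{1}\ar@{<-}[rd]^\sim&\\
A\;\ar@<.7ex>@{>->}[r]\ar@<-.7ex>@{>->}[r]&B\ar@{->>}[ru]\ar@{->>}[rd]&&C,\\
&&C_{2}\ar@{<-}[ru]_\sim&}$$
and that these classes satisfy an analogue of Nenashev's relations. The group $\Kw_1\W$
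with these generators and relations therefore maps onto $K_1\W$, and they conjectured that
the map is bijective. They deduced this for exact categories from Nenashev's theorem.
The completeness of relations of this type is also left open in \cite{MTW} and \cite{Zak};
for the $K$-theory of varieties a presentation of $K_1$ was found by Ng \cite{Ng}.

In this paper we prove the conjecture, and we answer the same question in higher degrees.
Pairs of weak cofiber sequences form a Waldhausen category, so we can speak of pairs of
pairs, and so on. Let $\Kw_n\W$ be the group generated by the $n$-fold pairs, modulo the
relations of Muro and Tonks in each of the $n$ directions. We construct a natural
homomorphism
$$\mu_n\colon\Kw_n\W\To K_n\W$$
and prove the following.
\begin{itemize}
\item The map $\mu_1$ is an isomorphism for every Waldhausen category
(Theorem~\ref{main}).
\item The map $\mu_n$ is an isomorphism for all $n$ if $\W$ is \emph{derivable}, i.e.\ if
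weak equivalences have the two-out-of-three property (Waldhausen's saturation axiom) and
each morphism is a cofibration followed by a weak equivalence (Theorem~\ref{higher}).
Here $\W$ need not be additive or stable, and the factorizations need not be functorial.
\item There is a saturated Waldhausen category for which $\mu_n$ is not surjective for any
$n\geq2$ (Theorem~\ref{sharp}).
\end{itemize}
Thus $n\leq1$ is exactly the range in which the presentation holds with no hypothesis. We
do not know whether saturation can be dropped from the second result.

A few words about the proofs. For $K_1$ we construct a determinant functor on $\W$ whose
target has fundamental group $\Kw_1\W$, and we appeal to the universal determinant functor
of Muro, Tonks and Witte \cite{MTW}. The difficulty is that a determinant functor must
satisfy one equation for each $3\times3$ diagram, whereas the relations only compare two
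diagrams with the same terms. It is resolved by Lemma~\ref{count}: up to adding diagrams
whose equation is trivially true, every $3\times3$ diagram has the same terms as a diagram
of that sort. Nenashev's theorem is not used, so we obtain a new proof of it. For the
higher groups we extend Grayson's theorem to derivable categories, and we pass from binary
filtered objects to pairs one direction at a time, as in \cite{KW20,Koc}. No shortening
formula is required, since the theorem on $K_1$ applies to every category of diagrams that
occurs.

\section{Weak cofiber sequences and determinant functors}\label{prelim}

All Waldhausen categories are small. We write $*$ for the zero object and $i\W$ for the
groupoid of isomorphisms, which is symmetric monoidal under the coproduct $\vee$. The
Waldhausen structures on categories of diagrams are described in the appendix. Coproducts
of diagrams are formed objectwise.

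\begin{defn}
A \emph{backward}, resp.\ \emph{forward}, \emph{weak cofiber sequence} $l$ in $\W$ is a
cofiber sequence $\Delta$ together with a weak equivalence $w$ as follows,
$$A\into B\onto\bar C\ew C,\qquad\text{resp.}\qquad A\into B\onto\bar C\we C.$$
Its \emph{terms} are $u(l)=(A,B,C)$. We denote by $E\W$ the Waldhausen category of weak
cofiber sequences of a given kind.
\end{defn}

The backward kind is that of \cite{MT08}. The forward kind will be needed for the higher
groups. Unless we say otherwise, one kind is fixed and the statements hold for either
choice. A cofiber sequence is regarded as a weak one with $w=1$. We write $s(A,C)$ for the
split sequence $A\into C\vee A\onto C$, and $e(w)$ for the weak cofiber sequence formed by
$*\into\bar C=\bar C$ and a weak equivalence $w$.

\begin{defn}
A \emph{$3\times3$ diagram} $D$ is an object of $E^2\W=E(E\W)$. In the backward case this
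is a commutative diagram
$$\xymatrix@R=15pt{
X_{00}\;\ar@{>->}[r]\ar@{>->}[d]&X_{01}\ar@{->>}[r]\ar@{>->}[d]&\bullet\ar@{>->}[d]
 &X_{02}\ar[l]_\sim\ar@{>->}[d]\\
X_{10}\;\ar@{>->}[r]\ar@{->>}[d]&X_{11}\ar@{->>}[r]\ar@{->>}[d]&\bullet\ar@{->>}[d]
 &X_{12}\ar[l]_\sim\ar@{->>}[d]\\
\bullet\;\ar@{>->}[r]&\bullet\ar@{->>}[r]&\bullet&\bullet\ar[l]_\sim\\
X_{20}\;\ar@{>->}[r]\ar[u]^\sim&X_{21}\ar@{->>}[r]\ar[u]^\sim&\bullet\ar[u]^\sim
 &X_{22}\ar[l]_\sim\ar[u]^\sim}$$
whose rows and columns are weak cofiber sequences and such that
\begin{equation}\label{reedy}
X_{01}\cup_{X_{00}}X_{10}\To X_{11}\quad\text{is a cofibration.}
\end{equation}
In the forward case the weak equivalences are reversed. The \emph{terms} of $D$ are the
nine objects $X_{ij}$. For $i,j\in\{0,1,2\}$ we write $r_i=r_iD$ for the row with terms
$(X_{i0},X_{i1},X_{i2})$ and $c_j=c_jD$ for the column with terms $(X_{0j},X_{1j},X_{2j})$.
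We view $D$ as a weak cofiber sequence in $E\W$ with terms $(r_0,r_1,r_2)$.
\end{defn}

Condition \eqref{reedy} is automatic in an exact category. It is used in the proof of
\cite[Proposition 1.6]{MT08}, as is pointed out in \cite[\S1.2]{MTW}, and
Proposition~\ref{loose} below shows that it cannot be omitted.

A weak cofiber sequence $l$ determines five $3\times3$ diagrams, which we call
\emph{elementary}. The diagrams $R_0(l)$ and $R_2(l)$ are the cofiber sequences
$l=l\onto*$ and $*\into l=l$ in $E\W$, and $T_0(l)$ and $T_2(l)$ are their transposes. The
\emph{hook} $H(l)$ consists of the cofiber sequence
$$(A=A\onto*)\;\into\; l\;\onto\; e(w)$$
and the weak equivalence between $e(w)$ and $(*\into C=C)$ induced by $w$. It is equal to
its own transpose. The terms of $R_0(l)$, $R_2(l)$ and $H(l)$ are
$$\begin{pmatrix}A&B&C\\A&B&C\\ {*}&{*}&{*}\end{pmatrix},\qquad
\begin{pmatrix}{*}&{*}&{*}\\A&B&C\\A&B&C\end{pmatrix},\qquad
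\begin{pmatrix}A&A&{*}\\A&B&C\\ {*}&C&C\end{pmatrix}.$$

A \emph{Picard groupoid} $\V$ is a symmetric monoidal groupoid whose objects are
invertible. The automorphism group of any object is canonically identified with that of
the unit, $\pi_1\V$, which we write additively. We omit associativity and unit
constraints. An abelian group $\Lambda$ gives a Picard groupoid $B\Lambda$ with one object.

\begin{defn}[{\cite[\S1.2]{MTW}}]\label{det}
A \emph{determinant functor} $\det\colon\W\to\V$ is a functor $w\W\to\V$ together with a
morphism $\det\Delta\colon\det C\otimes\det A\to\det B$ for each cofiber sequence
$\Delta=(A\into B\onto C)$, subject to three axioms.
\begin{enumerate}
\item The morphisms $\det\Delta$ are natural for weak equivalences of cofiber sequences.
\item Given cofibrations $f\colon X\into Y$ and $g\colon Y\into Z$, let
$\Delta_f,\Delta_g,\Delta_{gf}$ be cofiber sequences beginning with $f,g,gf$, and let
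$\tilde\Delta$ be the induced sequence $Y/X\into Z/X\onto Z/Y$. Then
$\det\Delta_g\circ(1\otimes\det\Delta_f)=\det\Delta_{gf}\circ(\det\tilde\Delta\otimes1)$.
\item The morphisms assigned to $X\into X\vee Y\onto Y$ and $Y\into X\vee Y\onto X$ differ
by the symmetry of $\V$.
\end{enumerate}
For a weak cofiber sequence we put $\det l=\det\Delta\circ((\det w)^{\pm1}\otimes1)$, with
the upper sign in the backward case.
\end{defn}

We recall what we need about the model $\partial\colon\DD_1\W\to\DD_0\W$ of \cite{MT07},
see also \cite[\S1]{MT08}. It is a stable quadratic module with
$\operatorname{Ker}\partial=K_1\W$. The group $\DD_0\W$ is free of nilpotency class $2$ on
the symbols $[A]$, $A\neq*$. The group $\DD_1\W$ is generated by symbols $[w]$ and
$[\Delta]$ and by the image of a bracket $\langle\cdot,\cdot\rangle$ defined on $\DD_0\W$,
and its relations express Definition~\ref{det}. Put $[l]=[\Delta]\pm[w]^{[A]}$, so that
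$\partial[l]=-[B]+[C]+[A]$. If $u(l_1)=u(l_2)$ we obtain an element
$$\mu(l_1,l_2)=[l_2]-[l_1]\in K_1\W.$$
The generators correspond to the cells of $|wS.\W|$ of dimensions $1$ and $2$. Thus $l$
gives a path $\gamma_l$ from $[C]+[A]$ to $[B]$ in $\Omega|wS.\W|$, natural for exact
functors, and $\mu(l_1,l_2)$ is the class of the loop $\gamma_{l_2}\gamma_{l_1}^{-1}$. This
is the $2$-sphere pictured in the introduction of \cite{MT08}.

\begin{thm}[\cite{MTW}]\label{universal}
The generators of $\DD_*\W$ define a universal determinant functor, with values in the
Picard groupoid associated to $\DD_*\W$. In particular any determinant functor
$\det\colon\W\to\V$ induces a homomorphism $K_1\W\to\pi_1\V$ which takes $\mu(l_1,l_2)$ to
$\det l_2\circ(\det l_1)^{-1}$.
\end{thm}

\section{Pairs of weak cofiber sequences and $K_n$}

A \emph{pair of weak cofiber sequences} consists of two weak cofiber sequences with the
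same terms, and similarly for $3\times3$ diagrams. Such pairs form the Waldhausen
categories
$$P\W=E\W\times_{\W^3}E\W,\qquad Q\W=E^2\W\times_{\W^9}E^2\W.$$

\begin{defn}
Following \cite{MT08}, let $\Kw_1\W$ be the abelian group with a generator $\{l_1,l_2\}$
for each object of $P\W$, and with relations
\begin{gather}
\tag{S1}\sum_{i=0}^2(-1)^i\{r_iD_1,r_iD_2\}=\sum_{j=0}^2(-1)^j\{c_jD_1,c_jD_2\},
\qquad(D_1,D_2)\in Q\W,\\
\tag{S2}\{l,l\}=0,\qquad l\in E\W.
\end{gather}
An \emph{$n$-fold pair} is an object of $P^n\W$. By Lemma~\ref{commute} it can be viewed
as a pair of weak cofiber sequences in $P^{n-1}\W$ in $n$ ways, which we call
\emph{directions}. We define $\Kw_n\W$ as the abelian group generated by the $n$-fold
pairs, modulo (S1) and (S2) in every direction. We put $\Kw_0=K_0$.
\end{defn}

Given a functor $T$ from Waldhausen categories to abelian groups, let
$$(NT)(\W)=\operatorname{Coker}\bigl(T(Q\W)\oplus T(E\W)\To T(P\W)\bigr),$$
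where the map is $\sum(-1)^iT(r_i)-\sum(-1)^jT(c_j)$ on the first summand and is induced by
the diagonal on the second.

\begin{lem}\label{k0}
The defining relations of $K_0(P\W)$ hold in $\Kw_1\W$. Hence $\Kw_n=N^nK_0$.
\end{lem}

\begin{proof}
A weak cofiber sequence in $P\W$ with terms $(\lambda',\lambda,\lambda'')$ is a pair of
$3\times3$ diagrams with $c_jD_1=c_jD_2$ for all $j$. So (S1) and (S2) give
$\{\lambda\}=\{\lambda'\}+\{\lambda''\}$. This applies to cofiber sequences, and to $e(w)$
for any weak equivalence $w$ in $P\W$, which proves the first claim. The second follows,
because $N^nK_0(\W)$ is the quotient of $K_0(P^n\W)$ by (S1) and (S2) in every direction.
\end{proof}

We now construct $\mu_n$. We say that a functor $F$ from Waldhausen categories to the
$\infty$-category of spectra is \emph{additive} if the sequence
\begin{equation}\label{add}
0\To\pi_*F(E\W)\stackrel{u}{\To}(\pi_*F\W)^3\stackrel{\chi}{\To}\pi_*F\W\To0,
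\qquad\chi(a,b,c)=b-a-c,
\end{equation}
is exact for all $\W$ and for both kinds of sequences.

The $K$-theory spectrum is additive in this sense. Indeed, by the additivity theorem
\cite[1.3--1.4]{Wal}, the middle term of a weak cofiber sequence of exact functors induces
on $K_*$ the sum of the maps induced by the outer terms. Hence $\chi u=0$. The same fact,
applied to the exact functor $H\colon E\W\to E(E\W)$, shows that the split surjection
$(A,C)\colon K_*(E\W)\to(K_*\W)^2$ is injective. If $F$ is additive then so are $\Omega F$
and, by Lemma~\ref{commute}, the composite $FP$.

Let $F$ be additive. By \eqref{add}, the inclusion of the middle factor identifies $F$ with
the cofiber of $u\colon FE\to F^3$. The cofiber of the diagonal $FE\to FE\times_{F^3}FE$
is the fiber of $u$, which is therefore $\Omega F$. We obtain a map
$$\theta\colon FP\To FE\times_{F^3}FE\To\Omega F,$$
natural both in the Waldhausen category and in $F$.

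\begin{prop}\label{theta}
The map $\theta$ induces homomorphisms $\theta\colon N\pi_kF\to\pi_{k+1}F$. For $F=K$ and
$k=0$ we have $\theta\{l_1,l_2\}=\mu(l_1,l_2)$, up to a universal sign.
\end{prop}

\begin{proof}
By construction $\theta$ vanishes on the diagonal. Let $M$ be the cofiber of
$F(E^2\W)\to(F\W)^9$. The same construction gives a map $F(Q\W)\to\Omega M$, which is
compatible with $\theta$ under the six functors $r_i$, $c_j$. By \eqref{add}, used twice,
$F(E^2\W)\to(F\W)^9$ is injective on homotopy groups. So the image in $\pi_{k+1}M$ of an
element $z\in\pi_kF(Q\W)$ is represented by a matrix $(x_{ij})$ with entries in
$\pi_{k+1}F\W$. Then $\theta(r_iz)=\chi(x_{i0},x_{i1},x_{i2})$ and
$\theta(c_jz)=\chi(x_{0j},x_{1j},x_{2j})$, and the two alternating sums agree.

To compute $\theta\{l_1,l_2\}$ one chooses a path from $[l_1]$ to $[l_2]$ in the
$K$-theory space of $E\W$ and applies $\chi$ to the three loops which are its images under
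$u$. The weak cofiber sequences $H(l_1)$ and $H(l_2)$ in $E\W$ have the same outer terms,
and their middle terms are $l_1$ and $l_2$. So $\gamma_{H(l_2)}\gamma_{H(l_1)}^{-1}$ is such
a path. Its images are the loops of the three pairs of columns, whose classes are $0$,
$\mu(l_1,l_2)$ and $0$.
\end{proof}

We choose the sign of $\theta$ so that it agrees with $\mu$. Iteration gives
\begin{equation}\label{Theta}
\Theta_n\colon N^n\pi_kF\xrightarrow{N^{n-1}\theta}N^{n-1}\pi_{k+1}F\To\cdots
\stackrel{\theta}{\To}\pi_{k+n}F,
\end{equation}
and we define $\mu_n\colon\Kw_n\W\to K_n\W$ as the case $F=K$, $k=0$. For backward
sequences $\mu_1$ is the homomorphism of \cite[\S6]{MT08}. We can now state our results.

\begin{thm}\label{main}
For every Waldhausen category $\W$, the homomorphism $\mu_1\colon\Kw_1\W\to K_1\W$ is an
isomorphism.
\end{thm}

\begin{thm}\label{higher}
If $\W$ is derivable then $\mu_n\colon\Kw_n\W\to K_n\W$ is an isomorphism for all
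$n\geq1$, and every element of $K_n\W$ is the class of a single $n$-fold pair.
\end{thm}

\begin{thm}\label{sharp}
There is a Waldhausen category, whose weak equivalences are the isomorphisms, such that
$\mu_n\otimes\Q$ is not surjective for any $n\geq2$.
\end{thm}

The proofs are given in Sections \ref{proofmain}, \ref{proofhigher} and \ref{examples}.
We begin by drawing some consequences from (S1) and (S2).

\section{Further relations between pairs of weak cofiber sequences}

In this section and the next we write $\Lambda=\Kw_1\W$. By Lemma~\ref{k0}, isomorphic
pairs have the same class in $\Lambda$, and the class of a coproduct of pairs is the sum of
their classes. The latter is \cite[Proposition 3.3]{MT08}.

Given an isomorphism $\phi\colon u(l)\to x$ in $\W^3$, let $\phi_*l$ be the weak cofiber
sequence with terms $x$ such that $\phi$ and the identity of $\bar C$ form an isomorphism
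$l\to\phi_*l$. We transport $3\times3$ diagrams along isomorphisms of their terms in the
same way.

\begin{lem}\label{cocycle}
If $l_1,l_2,l_3$ have the same terms then $\{l_1,l_2\}+\{l_2,l_3\}=\{l_1,l_3\}$.
\end{lem}

\begin{proof}
Let $l$ and $m$ have terms $x=(x_0,x_1,x_2)$ and let $\phi$ be an automorphism of $x$. Apply
(S1) to $R_0(l)$ and the cofiber sequence $m\cong\phi_*m\onto*$ in $E\W$. The columns of
these diagrams are the sequences $x_j\cong x_j\onto*$ given by the identity and by $\phi_j$.
Therefore $\{l,m\}-\{l,\phi_*m\}$ depends only on $\phi$.

Now let $\tau$ be the twist of $u(l_1)\vee u(l_1)$. It is induced by an automorphism of
$l_1\vee l_1$, so the difference vanishes for $\phi=\tau$ and $l=m=l_1\vee l_1$. Hence it
vanishes for $\phi=\tau$ and all $l,m$, and
\begin{align*}
\{l_1,l_2\}+\{l_2,l_3\}&=\{l_1\vee l_2,\,l_2\vee l_3\}
=\{l_1\vee l_2,\,\tau_*(l_2\vee l_3)\}\\
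&=\{l_1\vee l_2,\,l_3\vee l_2\}=\{l_1,l_3\}.\qedhere
\end{align*}
\end{proof}

Let $\mathbf B$ be the groupoid whose objects are the weak cofiber sequences and whose
morphisms $l\to m$ are the isomorphisms $u(l)\to u(m)$. It is symmetric monoidal under
$\vee$, and $u$ factors as $iE\W\to\mathbf B\to i\W^3$.

\begin{prop}\label{zeta}
The formula $\zeta(\phi\colon l\to m)=\{m,\phi_*l\}$ defines a strict symmetric monoidal
functor $\zeta\colon\mathbf B\to B\Lambda$ which is trivial on $iE\W$.
\end{prop}

\begin{proof}
Given $\phi\colon l\to m$ and $\psi\colon m\to n$, Lemma~\ref{cocycle} yields
$$\zeta(\psi\phi)=\{n,\psi_*m\}+\{\psi_*m,\psi_*\phi_*l\}=\zeta(\psi)+\zeta(\phi).$$
Additivity on coproducts of pairs gives $\zeta(\phi\vee\phi')=\zeta(\phi)+\zeta(\phi')$. If
$\phi$ comes from an isomorphism $l\cong m$ then $(m,\phi_*l)\cong(m,m)$, so
$\zeta(\phi)=0$. This applies in particular to the associativity, unit and symmetry
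constraints of $\mathbf B$.
\end{proof}

We also need the surjectivity of $\mu_1$ for both kinds of sequences.

\begin{prop}\label{onto}
The homomorphism $\mu_1$ is surjective.
\end{prop}

\begin{proof}
In the backward case this is \cite[Theorem 2.2]{MT08}. To deduce the forward case, let
$(l_1,l_2)$ be a backward pair, with $l_i$ given by $\Delta_i=(A\into B\onto C_i)$ and
$w_i\colon C\we C_i$. Let $m_i$ be the forward sequence
$$A\into B\vee C\onto C_i\vee C\we C_1\vee C_2,$$
where the cofiber sequence $\Delta_i'$ is obtained by adding $C$ to $\Delta_i$, and the
weak equivalence $v_i$ is the identity on $C_i$ and $w_{3-i}$ on $C$.

We compute in the quotient of $\DD_1\W$ by the image of the bracket. This is an abelian
group with trivial action of $\DD_0\W$, in which the axioms of Definition~\ref{det} hold in
additive form. By axiom (3) the two split sequences with middle term $X\vee Y$ have the
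same class $\sigma(X,Y)$. Axiom (2) for $A\into B\into B\vee C$ and axiom (1) give
\begin{align*}
[\Delta_i']+\sigma(C_i,C)&=\sigma(B,C)+[\Delta_i],&
[v_i]+\sigma(C_i,C)&=\sigma(C_1,C_2)+[w_{3-i}].
\end{align*}
Hence $[m_i]=\sigma(B,C)-\sigma(C_1,C_2)+[\Delta_i]-[w_{3-i}]$, and so
$[m_2]-[m_1]=[l_2]-[l_1]$ in the quotient.

Thus $\mu(l_1,l_2)-\mu(m_1,m_2)$ lies both in $\operatorname{Ker}\partial$ and in the image
of the bracket. By \cite[Lemma 5.2]{MT08} such an element has the form $\langle a,a\rangle$.
It is therefore a sum of elements $\langle[X],[X]\rangle$, each of which is the class of the
pair formed by the two split sequences $X\into X\vee X\onto X$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We first construct the data of a determinant functor, and then check the axioms. If
$\mathbf A$ is a symmetric monoidal groupoid and $\V$ is a Picard groupoid, the symmetric
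monoidal functors $\mathbf A\to\V$ and monoidal natural transformations form a Picard
groupoid $\Fun(\mathbf A,\V)$ under the objectwise tensor product.

\begin{prop}\label{predet}
There are a Picard groupoid $\V$ with $\pi_1\V=\Lambda$, a symmetric monoidal functor
$d\colon i\W\to\V$, and a morphism $\delta_l\colon dC\otimes dA\to dB$ for each weak cofiber
sequence $l$ with terms $(A,B,C)$, such that
\begin{itemize}
\item[(a)] $\delta$ is a morphism of $\Fun(iE\W,\V)$,
\item[(b)] $\delta_{s(A,C)}\colon dC\otimes dA\to d(C\vee A)$ is the monoidal constraint
of $d$,
\item[(c)] $\delta_{l_2}\delta_{l_1}^{-1}=\{l_1,l_2\}$ for every pair $(l_1,l_2)$.
\end{itemize}
\end{prop}

\begin{proof}
The functor $u\colon\mathbf B\to i\W^3$ is fully faithful. It is also cofinal, since
$$(X,Y,Z)\vee(Y,X\vee Z,*)\cong u\,s(X\vee Y,Z).$$
Regard both groupoids as $E_\infty$-spaces and their group completions as connective
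spectra. By the cofinality theorem for symmetric monoidal groupoids \cite[IV.4.11]{Wei}, a
fully faithful cofinal functor induces on group completions an isomorphism of $\pi_k$ for
$k\geq1$. It is clearly injective on $\pi_0$. So the cofiber of
$\mathbf B^{\mathrm{gp}}\to(i\W^3)^{\mathrm{gp}}$ has homotopy only in degree $0$. As
$B\Lambda$ is grouplike, $\zeta$ extends to $\mathbf B^{\mathrm{gp}}$. Form the pushout of
spectra
$$\xymatrix@R=16pt{\mathbf B^{\mathrm{gp}}\ar[r]^-u\ar[d]_\zeta&(i\W^3)^{\mathrm{gp}}\ar[d]\\
B\Lambda\ar[r]&Y.}$$
The two rows have the same cofiber, hence $\pi_1Y=\Lambda$. Let $\V$ be the fundamental
groupoid of $\Omega^\infty Y$. The square provides a symmetric monoidal functor
$G\colon i\W^3\to\V$ and a monoidal natural isomorphism $t$ from $\zeta$ to $Gu$. Its
components $t_l\colon1\to Gu(l)$ satisfy $G(\phi)\,t_l=t_m\,\zeta(\phi)$ for
$\phi\colon l\to m$ in $\mathbf B$. Taking $\phi=1\colon l_2\to l_1$ we get
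\begin{equation}\label{tt}
t_{l_2}t_{l_1}^{-1}=\{l_1,l_2\}.
\end{equation}
Since $\zeta$ is trivial on $iE\W$, the restriction of $t$ is a morphism from the unit to
$Gu$ in $\Fun(iE\W,\V)$.

Put $dX=G(*,X,*)$ and $g(l)=G(A,*,C)$, so that $Gu(l)\cong g(l)\otimes dB$ in
$\Fun(iE\W,\V)$. The functor $l\mapsto s(A,C)$ preserves coproducts, hence
$$t_l\,t_{s(A,C)}^{-1}\colon g(l)\otimes d(C\vee A)\To g(l)\otimes dB$$
is a morphism of $\Fun(iE\W,\V)$. Tensoring with $g$ is an equivalence of this Picard
groupoid, so this morphism is $1\otimes\delta'$ for a unique morphism $\delta'$. Let
$\delta_l$ be the composite of $\delta'_l$ with the monoidal constraint of $d$. Then (a)
holds. Property (b) holds because $\delta'_{s(A,C)}=1$, and (c) follows from \eqref{tt}.
\end{proof}

We identify $d(*)$ with the unit of $\V$. By (a) and (b), $\delta$ is then the identity on
the sequences $X=X\onto*$ and $*\into X=X$.

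A $3\times3$ diagram $D$ gives two morphisms
$dX_{22}\otimes dX_{20}\otimes dX_{02}\otimes dX_{00}\to dX_{11}$, namely
$$\rho_D=\delta_{c_1}\circ(\delta_{r_2}\otimes\delta_{r_0}),\qquad
\kappa_D=\delta_{r_1}\circ(\delta_{c_2}\otimes\delta_{c_0})\circ
(1\otimes\mathrm{sym}\otimes1).$$
We want to show that they are equal. The key is the following observation.

\begin{lem}\label{count}
For any $3\times3$ diagram $D$ there are finite coproducts $Z_1,Z_2$ of elementary diagrams
such that the terms of $D\vee Z_1$ are isomorphic to the corresponding terms of $Z_2$.
\end{lem}

\begin{proof}
Let $s_j=s(X_{0j},X_{2j})$, which has the same outer terms as the column $c_j$. Put
\begin{align*}
Z_1&=T_0(s_0)\vee T_2(s_2)\vee H(c_0)\vee H(s_1)\vee H(c_2),\\
Z_2&=R_0(r_0)\vee R_2(r_2)\vee T_0(c_0)\vee T_2(c_2)\vee H(s_0)\vee H(c_1)\vee H(s_2).
\end{align*}
In rows $0$ and $2$ the summands $T_j$ and $H$ contribute equally to both sides, and
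$R_0(r_0)\vee R_2(r_2)$ contributes the terms of $D$. In position $(1,j)$, $j=0,2$, the
hooks contribute equally, and the other summands give $X_{0j}\vee X_{1j}\vee X_{2j}$ on each
side. In position $(1,1)$ each side is a coproduct of all nine objects $X_{ij}$, taken once.
\end{proof}

\begin{prop}\label{defect}
We have $\rho_D=\kappa_D$ for every $3\times3$ diagram $D$.
\end{prop}

\begin{proof}
Let $\omega(D)=\rho_D\kappa_D^{-1}\in\Lambda$. By (a), $\rho$ and $\kappa$ are parallel
morphisms of $\Fun(iE^2\W,\V)$. Hence $\omega$ is invariant under isomorphisms and additive
on coproducts.

If $D_1$ and $D_2$ have the same terms, then (c) gives
$$\omega(D_2)-\omega(D_1)=\sum_i(-1)^i\{r_iD_1,r_iD_2\}-\sum_j(-1)^j\{c_jD_1,c_jD_2\},$$
which is zero by (S1). By transport, $\omega(D)$ depends only on the isomorphism classes of
the terms of $D$.

In an elementary diagram associated to $l$ at least one of $X_{02}$, $X_{20}$ is $*$, so the
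symmetry in $\kappa$ is an identity, and $\rho=\delta_l=\kappa$. Thus $\omega$ vanishes on
elementary diagrams. By Lemma~\ref{count},
$\omega(D)=\omega(D\vee Z_1)=\omega(Z_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\det X=dX$ and $\det\Delta=\delta_\Delta$. For a weak equivalence $w$ put
$\det w=\delta_{e(w)}$ in the backward case and $\det w=\delta_{e(w)}^{-1}$ in the forward
case. Note that $\det1=1$.

Let $f\colon l\to m$ be a weak equivalence in $E\W$, with components $f_0,f_1,f_2$ on the
terms. The $3\times3$ diagram $e(f)$ has columns $e(f_j)$, and its rows are $(*,m,l)$ in the
backward case and $(*,l,m)$ in the forward case. In both cases Proposition~\ref{defect} says
that
\begin{equation}\label{nat}
\det f_1\circ\delta_l=\delta_m\circ(\det f_2\otimes\det f_0).
\end{equation}
This contains axiom (1) of Definition~\ref{det}. Given composable weak equivalences $w$ and
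$v$, there is a weak equivalence $e(w)\to e(vw)$ with components $(1,v,1)$ in the backward
case and $(1,1,v)$ in the forward case, and \eqref{nat} gives
$\det(vw)=\det v\circ\det w$. If $l$ is given by $\Delta$ and $w$, there is a weak
equivalence between $l$ and $\Delta$ with components $(1,1,w)$, and \eqref{nat} gives
$\det l=\delta_l$.

Axiom (2) is Proposition~\ref{defect} for the diagram of cofiber sequences
$$\xymatrix@R=15pt{X\;\ar@{>->}[r]\ar@{=}[d]&Y\ar@{->>}[r]\ar@{>->}[d]&Y/X\ar@{>->}[d]\\
X\;\ar@{>->}[r]\ar@{->>}[d]&Z\ar@{->>}[r]\ar@{->>}[d]&Z/X\ar@{->>}[d]\\
{*}\;\ar@{>->}[r]&Z/Y\ar@{=}[r]&Z/Y.}$$
The sequence $Y\into X\vee Y\onto X$ is $s(Y,X)$, and $X\into X\vee Y\onto Y$ is isomorphic
to $s(X,Y)$ by the twist of the middle term. So axiom (3) follows from (a), (b) and the fact
that $d$ is symmetric.

Thus $\det$ is a determinant functor. By Theorem~\ref{universal} and (c) there is a
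homomorphism $K_1\W\to\Lambda$ which takes $\mu(l_1,l_2)$ to $\{l_1,l_2\}$. Hence $\mu_1$ is
injective. It is surjective by Proposition~\ref{onto}.
\end{proof}

\section{Waldhausen categories with factorizations}\label{fact}

In this section all weak cofiber sequences are forward. We prove a version of Grayson's
theorem \cite{Gra} for derivable Waldhausen categories. The strategy is Grayson's, and the
use of filtered objects in place of complexes is taken from \cite{KW19}, which treats stable
$\infty$-categories.

An object $X$ is \emph{acyclic} if $*\to X$ is a weak equivalence. We use the following
forms of two theorems of Waldhausen. They are due to Cisinski \cite{Cis}, Schlichting
\cite{Sch} and Raptis, see \cite[Theorems 2.6 and 2.8]{Rap}.
\begin{itemize}
\item \emph{Approximation.} Let $\Psi$ be an exact functor between derivable Waldhausen
categories which reflects weak equivalences. Suppose that each morphism $\Psi X\to Y$ is the
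image of some $X\to X'$ followed by a weak equivalence $\Psi X'\we Y$. Then $K(\Psi)$ is an
equivalence.
\item \emph{Fibration.} Let $\W_q$ be a derivable Waldhausen category obtained from a
Waldhausen category $\W$ by enlarging the class of weak equivalences, and let
$\W^q\subset\W$ consist of the objects which are acyclic in $\W_q$. Then
$K\W^q\to K\W\to K\W_q$, with the null-homotopy given by the maps $*\to X$, is a homotopy
fiber sequence of $K$-theory spaces.
\end{itemize}

\begin{defn}
A \emph{filtered object} $X$ in a Waldhausen category $\W$ is a family of weak cofiber
sequences
$$X_{k-1}\into X_k\onto\bar G_k\we G_k,\qquad k\geq1,$$
with $X_0=*$, which for all large $k$ are equal to $X_\infty=X_\infty\onto*$ for some object
$X_\infty$. A \emph{binary filtered object} consists of two filtered objects $X,Y$ with the
same objects $G_k$. These form Waldhausen categories $\Fil\W$ and $\Bi\W$. Let
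$L'\W\subset\Fil\W$ and $L\W\subset\Bi\W$ be the full Waldhausen subcategories where
$X_\infty$, resp.\ both $X_\infty$ and $Y_\infty$, are acyclic.
\end{defn}

The constructions $L$ and $L'$ commute with $E$, $P$ and $Q$, see the appendix. In
particular $KL$ and $KL'$ are additive.

\begin{lem}\label{derivable}
If $\W$ is derivable then so are $P\W$, $\Fil\W$, $\Bi\W$, $L'\W$ and $L\W$.
\end{lem}

\begin{proof}
The two-out-of-three property is clear. Let $Z\to Z'$ be a morphism in one of the first
three categories. The indexing category is free on a graph. Order the vertices which occur
as terms so that in each sequence the first term precedes the second and the second
precedes the third. We construct a factorization $Z\into Z^+\we Z'$ by induction on the term
$x$, and we deal with each cofiber right after the middle term of its sequence.

Let $y_1\to x,\dots,y_p\to x$ be the edges ending at $x$. The factorization is already
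defined at each $y_i$. Factor the induced map to $Z'(x)$ as
$$Z(x)\cup_{\bigvee_iZ(y_i)}\textstyle\bigvee_iZ^+(y_i)\;\into\; Z^+(x)\;\we\; Z'(x).$$
Then $Z(x)\to Z^+(x)$ and each $Z(x)\cup_{Z(y_i)}Z^+(y_i)\to Z^+(x)$ are cofibrations. If
the edge $y_i\to x$ is required to be a weak equivalence, then $Z^+(y_i)\to Z^+(x)$ is one by
the two-out-of-three property. If it is required to be a cofibration, then
$Z^+(y_i)\to Z^+(x)$ is a composite of two cofibrations, and we define $Z^+$ at the
corresponding cofiber vertex as its cofiber. At that vertex $Z\to Z^+$ is a cofibration, and
$Z^+\to Z'$ is a weak equivalence by the gluing axiom.

For filtered objects we start with $*$ in degree $0$, stop in a degree beyond which $Z$ and
$Z'$ are constant, and extend constantly. If $Z'$ lies in $L'\W$ or $L\W$ then so does $Z^+$.
\end{proof}

This is the place where the forward kind is needed. For the next three lemmas $\W$ is
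derivable, and $\mathbf U\subset\W^2$ is the full subcategory of objects $(U,V)$ with
$[U]=[V]$ in $K_0\W$. It is a derivable Waldhausen category. The first lemma is a case of
Thomason's cofinality theorem \cite[1.10.1]{TT}, whose proof we recall.

\begin{lem}\label{cofinal}
The map $K_n\mathbf U\to K_n\W^2$ is bijective for $n\geq1$ and injective for $n=0$.
\end{lem}

\begin{proof}
Let $q$ be the class of morphisms of $\W^2$ whose source and target have the same value of
$[U]-[V]$. This defines a derivable Waldhausen category whose acyclic objects form
$\mathbf U$. The category $qS_k\W^2$ is a disjoint union, indexed by $(K_0\W)^k$, of
non-empty full subcategories of $S_k\W^2$. Each of them is contractible, because the zero
maps form a natural transformation from the identity to a constant functor. So
$|qS.\W^2|$ is the classifying space of $K_0\W$, and the fibration theorem gives the result.
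\end{proof}

A \emph{step} from $(U,V)$ to $(U',V')$ consists of two weak cofiber sequences with terms
$(U,U',G)$ and $(V,V',G)$, for some $G$. Thus a binary filtered object is a chain of steps
starting at $(*,*)$. The coproduct of a step with a fixed object of $\W^2$ is again a step.
The next lemma is a form of Heller's criterion, compare \cite[\S2]{KW19}.

\begin{lem}\label{heller}
From any object $(U,V)$ of $\mathbf U$ there is a chain of three steps to an acyclic object
of $\W^2$.
\end{lem}

\begin{proof}
The group $K_0\W$ is the quotient of the group completion of the monoid $\pi_0(w\W)$ by the
subgroup generated by the elements $[B]-[A\vee C]$, for $A\into B\onto C$ a cofiber sequence.
These elements are closed under sums. Hence there are cofiber sequences $A\into B\onto C$
and $A'\into B'\onto C'$ and an object $T$ such that
$$U_2=U\vee T\vee B\vee A'\vee C'\qquad\text{and}\qquad V_2=V\vee T\vee A\vee C\vee B'$$
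are connected by a zig-zag of weak equivalences. In the first step we add $T\vee A\vee A'$ to
both $U$ and $V$. A second step, with $G=C\vee C'$, leads to $(U_2,V_2)$.

The zig-zag can be replaced with a cospan $U_2\we M\ew V_2$. Indeed, given a span
$X\ew Z\we Y$, factor the fold map as $Z\vee Z\into I\we Z$. Then
$I\to(X\vee Y)\cup_{Z\vee Z}I$ is a weak equivalence by the gluing axiom, and so are the maps
from $X$ and $Y$ to this pushout, by the two-out-of-three property.

Now choose a cofibration $M\into M'$ with $M'$ acyclic, and factor the resulting maps to $M'$
as $U_2\into U_3\we M'$ and $V_2\into V_3\we M'$. By the gluing axiom $U_3/U_2\to M'/M$ and
$V_3/V_2\to M'/M$ are weak equivalences. This is a step to the acyclic object $(U_3,V_3)$.
\end{proof}

A binary filtered object satisfies $[X_\infty]=\sum[G_k]=[Y_\infty]$, so there is an exact
functor $\ev\colon\Bi\W\to\mathbf U$, $\ev(X,Y)=(X_\infty,Y_\infty)$. Let $(\Bi\W)_q$ be
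$\Bi\W$ with the morphisms that $\ev$ takes to weak equivalences as its weak equivalences.
It is derivable by Lemma~\ref{derivable}.

\begin{lem}\label{approx}
The functor $\ev\colon(\Bi\W)_q\to\mathbf U$ induces an equivalence in $K$-theory.
\end{lem}

\begin{proof}
We apply the approximation theorem. Given $Z=(X,Y)$ and a morphism $\ev Z\to(U,V)$ in
$\mathbf U$, choose factorizations $X_\infty\into U'\we U$ and $Y_\infty\into V'\we V$. The
cofibers $S=U'/X_\infty$ and $T=V'/Y_\infty$ have the same class in $K_0\W$. There is a step
from $\ev Z$ to $(U'\vee T,V'\vee S)$ with $G=S\vee T$. Lemma~\ref{heller} gives a chain from
$(T,S)$ to an acyclic object $(T',S')$, and we take its coproduct with $(U',V')$.

Append these four steps to $Z$, in degrees where $Z$ is already constant. We obtain a
morphism $Z\to Z'$ with $\ev Z'=(U'\vee T',V'\vee S')$. Collapsing $T'$ and $S'$ gives a weak
equivalence $\ev Z'\we(U,V)$ which extends the given morphism.
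\end{proof}

\begin{prop}\label{grayson}
There is a natural map $\vartheta\colon KL\to\Omega K$, defined on all Waldhausen categories,
whose composite with the diagonal $KL'\to KL$ is null. If $\W$ is derivable then
$$K_n(L'\W)\To K_n(L\W)\stackrel{\vartheta}{\To}K_{n+1}\W\To0$$
is exact for all $n\geq0$.
\end{prop}

\begin{proof}
A binary filtered object $Z$ is filtered by its truncations $Z^{\leq k}$, which agree with
$Z$ up to degree $k$ and are constant afterwards. The quotient $Z^{\leq k}/Z^{\leq k-1}$ has
a natural weak equivalence to the diagonal object whose only non-trivial step is
$*\into G_k=G_k$, in degree $k$. By the additivity theorem, and since $K$ preserves filtered
colimits, the functors $G_k$ induce an equivalence $K\Bi\W\simeq\bigoplus_{k\geq1}K\W$. The
same holds for $\Fil\W$. So the diagonal $K\Fil\to K\Bi$ is an equivalence.

Define $\Phi'$ and $\Phi$ by the map of fiber sequences
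$$\xymatrix@R=16pt@C=38pt{\Phi'\ar[r]\ar[d]&K\Fil\ar[r]^-{X_\infty}\ar[d]^\simeq&K\ar[d]\\
\Phi\ar[r]&K\Bi\ar[r]^-{(X_\infty,Y_\infty)}&K\times K,}$$
whose vertical maps are diagonals. The cofiber of $\Phi'\to\Phi$ is $\Omega K$. The vertical
maps are split by the first projections, so
\begin{equation}\label{phi}
0\To\pi_n\Phi'\To\pi_n\Phi\To K_{n+1}\To0
\end{equation}
is exact. The category of acyclic objects has contractible $K$-theory, which gives natural
maps $KL'\to\Phi'$ and $KL\to\Phi$, the first being a retract of the second. Let $\vartheta$
be the composite $KL\to\Phi\to\Omega K$. It is null on $KL'$.

Suppose that $\W$ is derivable. The acyclic objects of $(\Bi\W)_q$ form $L\W$. By the
fibration theorem and Lemma~\ref{approx}, the $K$-theory space of $L\W$ is the homotopy fiber
of $K\Bi\W\to K\mathbf U$. By Lemma~\ref{cofinal} this space does not change if we replace
$\mathbf U$ with $\W^2$. Hence $K_n(L\W)\to\pi_n\Phi(\W)$ is an isomorphism for $n\geq0$, and
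so is its retract $K_n(L'\W)\to\pi_n\Phi'(\W)$. We conclude by \eqref{phi}.
\end{proof}

\section{Proof of Theorem \ref{higher}}\label{proofhigher}

We first show that the two kinds of sequences lead to the same groups.

\begin{prop}\label{kinds}
For every Waldhausen category, the groups $\Kw_n$ defined with backward and with forward
sequences are naturally isomorphic, and the isomorphism commutes with $\mu_n$ up to sign.
\end{prop}

\begin{proof}
We use subscripts $b$ and $f$ for the two kinds. Any word $\epsilon_1\cdots\epsilon_n$ in
these letters gives, as in \eqref{Theta}, a homomorphism
$N_{\epsilon_1}\cdots N_{\epsilon_n}K_0\to K_n$. We claim that it does not depend on the word,
up to sign and isomorphism of the source.

By Theorem~\ref{main} both $\theta_b\colon N_bK_0\to K_1$ and $\theta_f\colon N_fK_0\to K_1$
are isomorphisms of functors on all Waldhausen categories, so we may change the last letter.
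By Lemma~\ref{commute} there is an isomorphism $N_bN_fT\cong N_fN_bT$, natural in $T$. The
naturality of $\theta_b$ with respect to the map of additive functors
$\theta_f\colon KP_f\to\Omega K$ shows that
$$\xymatrix@R=16pt{K_k(P_fP_b\W)\cong K_k(P_bP_f\W)\ar[r]^-{\theta_b}\ar[d]_{\theta_f}
&K_{k+1}(P_f\W)\ar[d]^{\theta_f}\\
K_{k+1}(P_b\W)\ar[r]^-{\theta_b}&K_{k+2}\W}$$
commutes up to a universal sign. So we may also transpose adjacent letters. These two
operations connect any two words.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
By Proposition~\ref{kinds} we may use forward sequences. We show by induction on $n\geq0$
that $\mu_n$ is an isomorphism for all derivable categories. The map $\mu_0$ is the identity.
Assume the result for $n$ and let $\W$ be derivable. The maps of additive functors
$KL'\to KL\to\Omega K$ of Proposition~\ref{grayson} give a diagram, commutative up to sign,
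$$\xymatrix@C=28pt@R=18pt{
N^n(K_0L')(\W)\ar[r]\ar[d]&N^n(K_0L)(\W)\ar[r]^-{N^n\vartheta}\ar[d]
&N^nK_1(\W)\ar[d]^{\Theta_n}\\
K_n(L'\W)\ar[r]&K_n(L\W)\ar[r]^-\vartheta&K_{n+1}\W\ar[r]&0.}$$
The bottom row is exact and the composite in the top row is zero. Since $L'$ and $L$ commute
with $E$, $P$ and $Q$, the first two vertical maps are $\mu_n$ for $L'\W$ and for $L\W$. They
are isomorphisms by Lemma~\ref{derivable} and the induction hypothesis. The map
$N^n\vartheta$ is induced on quotients by
$$\vartheta\colon K_0(LP^n\W)\To K_1(P^n\W),$$
which is surjective because $P^n\W$ is derivable. So $N^n\vartheta$ is surjective.

The diagram shows at once that $\Theta_n$ is surjective. An element of its kernel lifts to
$N^n(K_0L)(\W)$. The lift comes from $N^n(K_0L')(\W)$ by the exactness of the bottom row, so
the element is zero. Thus $\Theta_n$ is an isomorphism. Finally
$\mu_{n+1}=\Theta_n\circ N^n\mu_1$, and $N^n\mu_1$ is an isomorphism by Theorem~\ref{main}.

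For $n\geq1$, a sum of generators of $\Kw_n\W$ is a generator by Lemma~\ref{k0}, and
$-\{l_1,l_2\}=\{l_2,l_1\}$ by Lemma~\ref{cocycle}. This proves the last assertion.
\end{proof}

\section{Two counterexamples}\label{examples}

For a group $G$ let $\W_G$ be the category of pointed $G$-sets which are free away from the
base point and have finitely many orbits. Cofibrations are the injections and weak
equivalences are the isomorphisms. By the Barratt--Priddy--Quillen--Segal theorem \cite{Seg},
$K\W_G$ is the suspension spectrum of $BG_+$. Hence
$$K_n\W_G\otimes\Q\cong H_n(G;\Q),$$
compatibly with induction from subgroups.

\begin{lem}\label{abelian}
Every $n$-fold pair in $\W_G$ is isomorphic to a finite coproduct of $n$-fold pairs induced
from abelian subgroups of $G$.
\end{lem}

\begin{proof}
Up to isomorphism we may assume that all weak equivalences in the diagram are identities. It
then consists of objects $X_v$, $v\in\{0,1,2\}^n$, with two cofiber sequences along each line
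parallel to a coordinate axis. Let $Y$ be the disjoint union of the free $G$-sets
$X_v\smallsetminus\{*\}$. A cofiber sequence $A\into B\onto C$ matches the non-base points of
$B$ bijectively with those of $A$ and $C$. So each direction gives two $G$-equivariant
involutions of $Y$.

Involutions in different directions commute. Indeed, in a $3\times3$ diagram of pointed sets
$X_{01}$ and $X_{10}$ are subsets of $X_{11}$ with intersection $X_{00}$, and all terms are
subquotients of $X_{11}$. Each non-base point of $X_{11}$ appears in exactly four terms, which
form a $2\times2$ block, and the two involutions act on its four copies as the two reflections
of the block.

We obtain an action of $\Pi=(\Z/2*\Z/2)^n$ on $Y$ which commutes with $G$, and the diagram is
the coproduct of the subdiagrams given by the orbits of $G\times\Pi$. Let $y\in Y$, $O=\Pi y$
and $J=\{g\in G\mid gy\in O\}$. Then $O$ is a free $J$-set with finitely many orbits. It
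defines an $n$-fold pair in $\W_J$, which induces the subdiagram given by the orbit of $y$.

An involution in direction $k$ changes the parity of $v_k$ and fixes the other coordinates of
$v$. Since $y$ and $gy$ lie in the same $X_v$, an element $p\in\Pi$ with $gy=py$ has even
length in each factor. So it lies in the abelian subgroup $\Z^n\subset\Pi$. If $gy=py$ and
$g'y=p'y$ then $gg'y=p'py=pp'y=g'gy$. As $G$ acts freely, $J$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Gamma$ be the fundamental group of a closed orientable surface of genus $2$, and let
$G=\Gamma\times\bigoplus_{k\geq1}\Z$. Let $\alpha\in H^2(G;\Q)$ be pulled back from a generator
of $H^2(\Gamma;\Q)$, and let $x_k\in H^1(G;\Q)$ be the projection to the $k$-th summand. For
$n\geq2$ the class $\alpha x_1\cdots x_{n-2}$ is non-zero, so it defines a non-zero linear form
on $K_n\W_G\otimes\Q$. The abelian subgroups of $\Gamma$ are cyclic, hence $\alpha$ restricts to
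zero on every abelian subgroup of $G$. By Lemma~\ref{abelian} and the naturality of $\mu_n$, the
linear form vanishes on the image of $\mu_n$.
\end{proof}

The second example concerns the definition of a $3\times3$ diagram.

\begin{prop}\label{loose}
If condition \eqref{reedy} is omitted then relation {\rm(S1)} need not hold in $K_1$.
\end{prop}

\begin{proof}
Consider the category of diagrams of finite pointed sets
$M=(M'\stackrel{\beta}{\leftarrow}M^0\stackrel{\gamma}{\to}M'')$, with the isomorphisms as weak
equivalences. A cofibration is an objectwise injection $M\subset Y$ for which no
$x\in Y^0\smallsetminus M^0$ has both $\beta x\in M'\smallsetminus\{*\}$ and
$\gamma x\in M''\smallsetminus\{*\}$. This class contains the isomorphisms and the maps
$*\to M$, and it is closed under composition and pushout. So we have a Waldhausen category.

Let $\nu(M\into Y)$ be the number of $x\in Y^0$ with $\beta x\in M'\smallsetminus\{*\}$ and
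$\gamma x\notin M''$. It is additive on coproducts and vanishes on inclusions of summands. For
$M_1\into M_2\into M_3$ we have
$$\nu(M_2\into M_3)+\nu(M_1\into M_2)=\nu(M_1\into M_3)+\nu(M_2/M_1\into M_3/M_1).$$
To see this, assign to $x\in M_3^0$ the stages $(i,j,k)$ at which $\beta x$, $\gamma x$ and $x$
first appear, the base point having stage $0$. The left side counts the elements of types
$(1,3,3)$, $(2,3,3)$ and $(1,2,2)$. The right side counts these and those of type $(1,2,3)$,
which do not exist because $M_2\into M_3$ is a cofibration. Thus $\nu$ defines a determinant
functor with values in $B\Z$, trivial on isomorphisms.

Let $X_{11}=(S^0=S^0=S^0)$, with subobjects $X_{01}=(S^0\leftarrow*\to*)$,
$X_{10}=(*\leftarrow*\to S^0)$ and $X_{00}=*$. Taking quotients we obtain a diagram $D$ whose
rows and columns are cofiber sequences. We have $\nu(c_1)=1$, and $\nu$ vanishes on the other
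five sequences. So $\sum(-1)^i(\nu(r_i)-\nu(c_i))$ is $1$ for $D$, while it is $0$ for elementary
diagrams. The proof of Lemma~\ref{count} does not use \eqref{reedy}. After transport it yields
two diagrams with the same terms on which this sum takes the values $1$ and $0$. By
Theorem~\ref{universal}, (S1) fails in $K_1$ for this pair.
\end{proof}

\appendix

\section{Waldhausen categories of diagrams}

A cube $X\colon[1]^k\to\W$ is \emph{cofibrant} if
$\operatorname{colim}_{v'<v}X_{v'}\to X_v$ is a cofibration for each vertex $v$. The colimits
exist by induction on $v$, as iterated pushouts along cofibrations. The cofibrant $k$-cubes form
the Waldhausen category $F_1^k\W$ obtained by iterating the construction $F_1$ of
\cite[1.1]{Wal}. Its cofibrations are the cofibrant $(k+1)$-cubes. More generally, a cofibrant
$m$-cube in $F_1^k\W$ is the same as a cofibrant $(m+k)$-cube in $\W$.

\begin{defn}
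A \emph{shape} is a small category $J$ with three kinds of distinguished data: cubes
$[1]^k\to J$, among them all the objects; composable pairs of arrows whose first arrow is a
distinguished $1$-cube; and arrows called equivalences. We denote by $\W^J$ the category of
functors $J\to\W$ which take these to cofibrant cubes, cofiber sequences and weak equivalences,
respectively, with all natural transformations as morphisms. Weak equivalences in $\W^J$ are
defined objectwise. A morphism is a cofibration if its restriction to each distinguished $k$-cube
is a cofibration in $F_1^k\W$.
\end{defn}

The objectwise pushout along a cofibration of $\W^J$ lies in $\W^J$. For the cubes this holds
because $F_1^k\W$ is a Waldhausen category, for the cofiber sequences because colimits commute,
and for the equivalences by the gluing axiom. It follows that $\W^J$ is a Waldhausen category,
functorially in $\W$.

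\begin{lem}\label{commute}
For any shapes $I$ and $J$, exchanging the variables gives an isomorphism of Waldhausen categories
$(\W^J)^I\cong(\W^I)^J$, natural in $\W$, $I$ and $J$.
\end{lem}

\begin{proof}
Make $I\times J$ into a shape as follows. Its distinguished cubes are the products of
distinguished cubes, and its pairs and equivalences are those of one factor times an object of
the other. The restrictions $\W^J\to F_1^k\W$ to the distinguished cubes are exact and jointly
detect cofibrations. By induction on the vertices they jointly detect cofibrant cubes. Cofibers
and weak equivalences in $\W^J$ are objectwise. Hence $(\W^J)^I$ and $\W^{I\times J}$ have the
same objects, morphisms, cofibrations and weak equivalences, and the latter is symmetric in $I$
and $J$.
\end{proof}

The category $E\W$ is $\W^J$ for a shape with four objects, and so $E^2\W=\W^{J\times J}$. The
shapes for $P$ and $Q$ are obtained by gluing two copies of $J$, resp.\ $J\times J$, along the
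terms. The categories $\Fil\W$ and $\Bi\W$ are full Waldhausen subcategories of the diagram
categories of shapes glued from countably many copies of $J$. The conditions which define them,
and those which define $L'\W$ and $L\W$, can be checked objectwise when $\W$ is itself the diagram
category of a shape with finitely many objects. So Lemma~\ref{commute} shows that $L'$ and $L$
commute with $E$, $P$ and $Q$.

\end{document}
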